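\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\defin}{\textbf}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\title[Pseudoconvex hypersurfaces and Stokes' theorem]{Pseudoconvex Hypersurfaces, Gromov-Witten Invariants and Stokes' Theorem}
\author{Claude}
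\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wendl's theorem that a genus zero Gromov-Witten
invariant vanishes when one of its insertions is divisible by the class of a
pseudoconvex hypersurface. The main step is an elementary estimate: a sphere
that is holomorphic up to a relative error $\epsilon$ needs area at least
$c/\epsilon$ to touch such a hypersurface from the inside. This estimate
replaces the appeals to Mohsen's transversality theorem, Gromov compactness and
the strong maximum principle in the original argument. No semipositivity is
assumed, and constraints from Deligne-Mumford space are allowed.
\end{abstract}

\maketitle

\tableofcontents

\section{The statement}
\label{sec:statement}

\subsection{The theorem and its consequences}
\label{sec:main}

The purpose of this note is to give a simpler proof of the following result.

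\begin{mainthm}[Wendl \cite{Wendl}]
Let $J$ be a compatible almost complex structure on a closed symplectic
manifold $(M,\omega)$, and let $V \subset M$ be a closed $J$-convex
hypersurface. Let $m \ge 3$ and $0 \ne A \in H_2(M)$. Then for any
$\alpha_1,\ldots,\alpha_m \in H^*(M;\QQ)$ and
$\beta \in H_*(\overline{\mM}_{0,m};\QQ)$, the Gromov-Witten invariant
$$
\GW^{(M,\omega)}_{0,m,A}(\PD[V] \cup \alpha_1,\alpha_2,\ldots,\alpha_m;\beta),
$$
defined by the method of Cieliebak and Mohnke \cite{CM}, is zero.
\end{mainthm}

Here $\PD$ is Poincar\'e duality in either direction, and
$\overline{\mM}_{0,m}$ is the Deligne-Mumford space. The hypersurface $V$ is
called \defin{$J$-convex}, or \defin{pseudoconvex}, if $\xi := TV \cap J(TV)$
is the kernel of a $1$-form on $V$ whose exterior derivative tames $J|_\xi$.
Every hypersurface of contact type has this property for some compatible~$J$.
This leads to the best known case of the theorem, whose deduction is recalled
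in \S\ref{sec:GW}.

\begin{cor}[\cite{Wendl}]
\label{cor:uniruled}
A closed, connected, symplectically uniruled manifold contains no
nonseparating closed hypersurface of contact type.
\end{cor}

G.~Lu \cite{Lu} had proved the Weinstein conjecture for separating contact
type hypersurfaces in uniruled manifolds, and Wendl used the corollary to
remove the word ``separating'' from that result.

\begin{remark}
\label{remark:scope}
The scope of the theorem is the same as in \cite{Wendl}.
(1)~The construction in \cite{CM} requires $[\omega]$ to be integral, possibly
after rescaling, and we assume this whenever we use it.
(2)~The condition $A \ne 0$ is implicit in \cite{Wendl}, as that construction
presupposes $\omega(A) > 0$. It cannot be dropped if one extends the definition
to $A=0$ in the usual way, because $\GW_{0,3,0}$ is then the triple cup
product, which detects every nonzero class.
(3)~Wendl also treats semipositive manifolds, with $[\omega]$ arbitrary, $J$
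merely tame, and the invariants of \cite{MS} without the class~$\beta$. The
proof below covers that version too.
\end{remark}

\subsection{Conventions on Gromov-Witten invariants}
\label{sec:GW}

Let $W$ be a closed oriented manifold. A smooth map $F : \mM \to W$ from an
oriented $d$-manifold without boundary is a \defin{pseudocycle} if its limit
set
$$
\Omega_F := \bigcap_{K \subset \mM \text{ compact}}
\overline{F(\mM \setminus K)}
$$
is covered by the smooth image of a manifold of dimension at most $d-2$. It
then has an intersection number $[F] \cdot B$ with each rational homology class
$B$ of codimension~$d$. This number can be computed from any cycle representing
$B$ that avoids $\Omega_F$ and is transverse to~$F$; see \cite[\S 6.5]{MS}. In
other degrees it is set to zero.

If $\omega(A) > 0$, the invariants in the theorem are by definition
\begin{equation}
\label{eqn:GW}
\GW^{(M,\omega)}_{0,m,A}(\alpha_1,\ldots,\alpha_m;\beta) =
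\frac{1}{\ell!}\, [F] \cdot
\big( \PD(\alpha_1) \times \ldots \times \PD(\alpha_m) \times \beta \big),
\end{equation}
where
$$
F = (\ev_1,\ldots,\ev_m,\Phi) : \mM \to W := M^m \times \overline{\mM}_{0,m}
$$
consists of the evaluation and forgetful maps on a moduli space $\mM$ of smooth
spheres with $m+\ell$ marked points. This space depends on auxiliary data,
described in \S\ref{sec:data}. If $A \ne 0$ and $\omega(A) \le 0$, there are no
holomorphic spheres to count and the invariants are zero.

We take as given that the invariants are well defined, i.e.~that $F$ is a
pseudocycle and \eqref{eqn:GW} is independent of the data. This is
\cite[Theorems~1.2 and~1.3]{CM}, with the factor $\Phi$ added in
\cite[Appendix~A]{Wendl}. It is needed for the theorem to make sense and does
not involve~$V$. No other result of \cite{Wendl} is used.

\begin{defn}
One calls $(M,\omega)$ \defin{symplectically uniruled} if some invariant
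\eqref{eqn:GW} with $A \ne 0$ and $\alpha_1 = \PD[\pt]$ is nonzero.
\end{defn}

\begin{proof}[Proof of Corollary~\ref{cor:uniruled}]
A nonseparating hypersurface $V$ is crossed exactly once by some loop. Hence
$\PD[\pt] = \PD[V] \cup \alpha_1$, where $\alpha_1$ is dual to that loop,
suitably oriented. If $V$ has contact type, the main theorem then forces all
invariants with $A \ne 0$ and a point constraint to vanish.
\end{proof}

\subsection{Discussion}
\label{sec:discussion}

\subsubsection{The original proof}

Building on work of Albers, Bramham and Wendl \cite{ABW}, the proof in
\cite{Wendl} lifts holomorphic spheres to the infinite cyclic cover of $M$
determined by~$V$. A nonzero invariant gives a path of spheres running from one
end of the cover to the other. One of them must touch a lift of $V$ from the
inside, which pseudoconvexity should forbid. We keep this geometric idea.

The difficulty is that the spheres in $\mM$ are not $J$-holomorphic. To define
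$\mM$, one first changes $J$ so that a Donaldson hypersurface becomes
holomorphic, and then makes it depend on the domain. The first change is only
$C^0$-small, whereas pseudoconvexity involves the derivatives of~$J$. Wendl
therefore constructs a special Donaldson hypersurface that meets $V$ in a
contact submanifold \cite[\S 2.2]{Wendl}, using Mohsen's quantitative
transversality theorem \cite{Mohsen}. He then removes the domain dependence by
Gromov compactness and applies the maximum principle to a component of the
nodal limit.

\subsubsection{What is different here}

Proposition~\ref{prop:area} shows that, for spheres of bounded area, $V$
remains a barrier after \emph{any} sufficiently $C^0$-small change of~$J$. The
change may depend on the domain and may destroy pseudoconvexity. Thus the
position of the Donaldson hypersurface relative to $V$ is irrelevant, and no
limit needs to be taken. It follows that $\ev_1^*\PD[V]$ vanishes on all
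of~$\mM$. Stokes' theorem then finishes the proof, so we also do without Thom's
realization of homology classes by submanifolds. Donaldson's theorem and Gromov
compactness enter only through the definition of the invariants.

The proof of the proposition combines two familiar devices. One is the
integrated maximum principle of Abouzaid and Seidel \cite[Lemma~7.2]{AS}, used
here with an error term. The other is the isoperimetric argument behind
Gromov's monotonicity lemma (see \cite{Sikorav}), applied to collars of $V$
rather than to balls. A qualitative form of the proposition could presumably
also be extracted from the compactness theorem of Ivashkovich and Shevchishin
for continuous almost complex structures \cite{IS}, but that is a much deeper
result.

\subsubsection{Exact hypersurfaces}

Sackel \cite{Sackel} observed that Corollary~\ref{cor:uniruled} extends to all
hypersurfaces on which $\omega$ is exact, using the relation
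$\PD[V] \cup [\omega] = 0$ that they satisfy. This does not give the main
theorem, since the relation can fail for pseudoconvex hypersurfaces. An example
is the torus $\TT^3 \subset \TT^4$ in \cite[\S 1.3.1]{Wendl}.

\section{Preparations}
\label{sec:preparations}

In \S\ref{sec:pseudocycle} we collect what we need about the pseudocycle~$F$,
and in \S\ref{sec:area} we prove the area estimate. Throughout, we fix an
embedding $M \subset \RR^k$ and measure lengths and norms in the induced
metric.

\subsection{The Gromov-Witten pseudocycle}
\label{sec:pseudocycle}

\subsubsection{Choice of the data}
\label{sec:data}

\begin{defn}
A smooth map $u : S^2 \to M$ is \defin{$\epsilon$-holomorphic} if
$$
|du(iw) - J\,du(w)| \le \epsilon\, |du(w)| \quad \text{ for all $w \in TS^2$.}
$$
\end{defn}

The construction of \cite{CM} starts from any compatible almost complex
structure, which we take to be the given~$J$. By Donaldson's theorem
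\cite{Donaldson}, for all large $D$ there is a symplectic hypersurface $Z$ dual
to $D[\omega]$, whose K\"ahler angle with respect to $J$ tends to zero as
$D \to \infty$. Hence, given $\epsilon > 0$, for large $D$ there is a tame
structure $J_1$ that preserves $TZ$ and satisfies
$\|J_1 - J\|_{C^0} < \epsilon/2$; see \cite[\S 8]{CM}. Put
$\ell := D\omega(A)$. One next perturbs $J_1$ to a family $J'_\zeta$
parametrized by $\zeta \in \overline{\mM}_{0,\ell+1}$. The conditions required
at this stage are genericity conditions \cite[\S\S 8--9]{CM}, so the
perturbation can be taken arbitrarily small. We may thus arrange
\begin{equation}
\label{eqn:close}
\| J'_\zeta - J \|_{C^0} < \epsilon \quad \text{ for all $\zeta$.}
\end{equation}

A point of $\mM$ is a smooth map $u : S^2 \to M$ in the class $A$ with $m+\ell$
distinct marked points, the last $\ell$ of which are mapped to $Z$, such that
$$
du(z) \circ i = J'_{\zeta(z)} \circ du(z) \quad \text{ for all $z \in S^2$.}
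$$
Here $\zeta(z)$ is the configuration formed by $z$ and the last $\ell$ marked
points. Instead of dividing by reparametrizations, we put the first three
marked points at $0,1,\infty$. By \eqref{eqn:close}, the following holds, and
it is all we shall use about the construction.

\begin{itemize}
\item[$(*)$] \emph{For every $\epsilon > 0$, the data in \eqref{eqn:GW} can be
chosen so that the map $u_x$ underlying each $x \in \mM$ is an
$\epsilon$-holomorphic sphere in the class~$A$. It depends continuously on $x$
in the $C^0$-topology, and $\ev_1(x) = u_x(0)$.}
\end{itemize}

In the semipositive setting of Remark~\ref{remark:scope}(3), one omits $Z$,
$\ell$, $\Phi$ and $\beta$, and uses a generic family of tame structures
parametrized by~$S^2$; see \cite[\S\S 6.7 and~7.1]{MS}. This family can be taken
arbitrarily close to any tame $J$, so $(*)$ holds there as well.

\subsubsection{A vanishing criterion}

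\begin{lemma}
\label{lemma:exact}
Let $F : \mM \to W$ be a $d$-dimensional pseudocycle, and let $\eta$ be a
closed $1$-form on $W$ with integer periods. If $F^*\eta = dh$ for a smooth
function $h : \mM \to \RR$, then $[F] \cdot \PD([\eta] \cup b) = 0$ for all
$b \in H^*(W;\QQ)$.
\end{lemma}

\begin{proof}
Only the case $\deg b = d-1$ matters. The set $U := W \setminus \Omega_F$ is
open, and by the definition of $\Omega_F$, its compact subsets have compact
preimages under~$F$. A smooth rational cycle representing $\PD(b)$ has
codimension $d-1$, so in general position it avoids~$\Omega_F$. By Poincar\'e
duality in $U$, the class $b$ is therefore represented by a closed form
$\sigma$ with compact support in~$U$, dual to this cycle.

The form $\eta \wedge \sigma$ is in turn dual to a rational cycle in $U$, which
represents $\PD([\eta] \cup b)$ in~$W$. Since $F$ is proper over $U$, its
intersection number with that cycle is the integral of the dual form. Up to
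sign, it thus equals
$$
\int_{\mM} F^*(\eta \wedge \sigma) = \int_{\mM} d\,(h\, F^*\sigma),
$$
which vanishes because $F^*\sigma$ has compact support.
\end{proof}

\subsection{Nearly holomorphic spheres touching a pseudoconvex hypersurface}
\label{sec:area}

In this subsection $J$ need only be $\omega$-tame, and $V$ is a closed
connected $J$-convex hypersurface.

Choose a smooth map
$$
\theta : M \to \RR/\ZZ
$$
that has $V = \theta^{-1}(0)$ as a regular level set. For instance, let
$\theta$ go once around the circle along the fibers of a tubular neighborhood
$(-1,1) \times V$, and set it equal to $1/2$ elsewhere. The closed $1$-form
$d\theta$ represents $\pm\PD[V]$. The restriction of
$\lambda_0 := -d\theta \circ J$ to $V$ has kernel~$\xi$. By pseudoconvexity,
after replacing $\theta$ with $-\theta$ if necessary, we have
\begin{equation}
\label{eqn:Levi}
d\lambda_0(X,JX) > 0 \quad \text{ for all nonzero $X \in \xi$.}
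\end{equation}

For any smooth $u : S^2 \to M$, the map $\theta \circ u$ lifts to a function
$f : S^2 \to \RR$, unique up to adding an integer. We call $f$ a
\defin{height function} of~$u$. The condition $\max f \in \ZZ$ says that, in
the cyclic cover defined by $\theta$, the sphere touches a lift of $V$ from the
inside.

\begin{prop}
\label{prop:area}
There are constants $\epsilon_0, c > 0$ with the following property. If
$0 < \epsilon \le \epsilon_0$ and $u : S^2 \to M$ is a nonconstant
$\epsilon$-holomorphic map with a height function $f$ such that
$\max f \in \ZZ$, then
$$
\int_{S^2} u^*\omega \ge \frac{c}{\epsilon}.
$$
\end{prop}

\begin{proof}
\emph{Step 1: the constants.}
Let $\lambda := \rho \lambda_0$, where $\rho$ is a smooth positive function on
$M$ that equals $e^{\kappa\theta}$ near~$V$ (there we regard $\theta$ as a real
function vanishing on~$V$). For $X \in TM|_V$,
$$
d\lambda(X,JX) = \kappa \big( d\theta(X)^2 + d\theta(JX)^2 \big)
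+ d\lambda_0(X,JX).
$$
The expression in parentheses vanishes only for $X \in \xi$. By
\eqref{eqn:Levi} and compactness, we can therefore fix $\kappa$ so large that
$d\lambda$ tames $J$ along~$V$. It then tames $J$ on the compact set
$N := \theta^{-1}([-\delta,0])$ for some small $\delta > 0$.

By compactness again, there are $\epsilon_0, C > 0$ such that any
$X,Y \in T_pM$ with $X \ne 0$ and $|Y - JX| \le \epsilon_0 |X|$ satisfy
$\omega(X,Y) > 0$ and, if $p \in N$,
\begin{equation}
\label{eqn:pointwise}
0 < d\lambda(X,Y) \le C\,\omega(X,Y), \qquad
|X| \, |d\theta(Y)| \le C\, d\lambda(X,Y).
\end{equation}
(By homogeneity it is enough to consider $|X|=1$.) Extend $\lambda$ to a
compactly supported $1$-form on~$\RR^k$. Enlarge $C$ so that
$\rho\,|d\theta| \le C$ on $M$ and $|\lambda_p - \lambda_q| \le C|p-q|$ for all
$p,q \in \RR^k$.

\smallskip
\emph{Step 2: three inequalities.}
Given $u$ as in the statement, normalize $f$ so that $\max f = 0$. For
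$0 < r \le \delta$, set
$$
\Sigma_r := \{ f \ge -r \} \subset S^2, \qquad
a(r) := \int_{\Sigma_r} u^*d\lambda.
$$
Since $f \le 0$, we have $u(\Sigma_r) \subset N$. By \eqref{eqn:pointwise}, the
integrand is positive wherever $du \ne 0$, so $a$ is nonnegative and
nondecreasing. In fact $a(r) > 0$. Otherwise $du$ would vanish on $\{f > -r\}$,
so the nonempty closed set $f^{-1}(0)$ would be open and hence equal to $S^2$,
and $u$ would be constant.

Suppose $-r \in (-\delta,0)$ is a regular value of~$f$. Parametrize the
oriented boundary $\p\Sigma_r$ by a variable $\tau$, with velocity $w$, and put
$$
X := du(w), \qquad Y := du(iw), \qquad L(r) := \int_{\p\Sigma_r} |X| \, d\tau.
$$
The vector $iw$ points into $\Sigma_r$, so $d\theta(Y) = df(iw) > 0$. Hence
$$
\lambda(X) = \rho\, d\theta(Y - JX) - \rho\, d\theta(Y) \le C\epsilon |X|,
$$
and Stokes' theorem gives
\begin{equation}
\label{eqn:first}
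a(r) = \int_{\p\Sigma_r} u^*\lambda \le C \epsilon\, L(r).
\end{equation}

The same boundary integral can be bounded in a second way. If $\gamma$ is a
loop in $\RR^k$ of length $L_\gamma$ through a point $q$, then the constant
form $\lambda_q$ is exact, so
$\int_\gamma \lambda = \int_\gamma (\lambda - \lambda_q) \le C L_\gamma^2$.
Summing over the components of $\p\Sigma_r$ yields
\begin{equation}
\label{eqn:second}
a(r) \le C\, L(r)^2.
\end{equation}

Finally, as $r$ increases, $\p\Sigma_r$ moves with normal velocity
$-iw/df(iw)$. Thus $a$ is differentiable at $r$, and by \eqref{eqn:pointwise},
\begin{equation}
\label{eqn:third}
a'(r) = \int_{\p\Sigma_r} \frac{d\lambda(X,Y)}{d\theta(Y)} \, d\tau
\ge \frac{L(r)}{C}.
\end{equation}

\smallskip
\emph{Step 3: integration.}
Multiplying \eqref{eqn:first} by \eqref{eqn:second} and using
\eqref{eqn:third}, we get $a^2 \le C^5 \epsilon\, (a')^3$. As $a > 0$, this
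means
$$
\big( a^{1/3} \big)' \ge \tfrac{1}{3}\, (C^5\epsilon)^{-1/3}.
$$
By Sard's theorem, this holds for almost every $r \in (0,\delta)$. The increase
of a nondecreasing function is at least the integral of its derivative, so
$a(\delta) \ge \delta^3 / (27\, C^5 \epsilon)$. On the other hand,
\eqref{eqn:pointwise} and $u^*\omega \ge 0$ give
$a(\delta) \le C \int_{S^2} u^*\omega$. The proposition follows with
$c := \delta^3 / (27\, C^6)$.
\end{proof}

\section{The proof}
\label{sec:proof}

We can now prove the main theorem. We may assume $\omega(A) > 0$. By linearity,
we may also assume that $V$ is connected and that the classes $\alpha_j$ and
$\beta$ are homogeneous. Take $\theta$, $\epsilon_0$ and $c$ from
\S\ref{sec:area}; they do not depend on the data used to define~$\mM$. Fix
$$
0 < \epsilon < \min\{ \epsilon_0 ,\, c/\omega(A) \},
$$
and then choose the data as in~$(*)$.

For each $x \in \mM$, the sphere $u_x$ is nonconstant and
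$\epsilon$-holomorphic, with $\int u_x^*\omega = \omega(A) < c/\epsilon$. By
Proposition~\ref{prop:area}, the maximum of a height function of $u_x$ is never
an integer. So $u_x$ has a unique height function $f_x$ with
$$
0 < \max f_x < 1.
$$
This function depends continuously on~$x$. Indeed, if $y$ is close to $x$, then
$u_y$ has a height function uniformly close to~$f_x$. Its maximum still lies in
the open interval $(0,1)$, so it is~$f_y$. Consequently
$$
h : \mM \to \RR, \qquad h(x) := f_x(0),
$$
is a continuous lift of the smooth map $\theta \circ \ev_1 : \mM \to \RR/\ZZ$.
It is therefore smooth, and $\ev_1^*d\theta = dh$.

Let $\eta$ be the pullback of $d\theta$ to
$W = M^m \times \overline{\mM}_{0,m}$ from the first factor, so that
$F^*\eta = dh$. Let
$b := \alpha_1 \times \ldots \times \alpha_m \times \PD(\beta)$. Since
$[d\theta] = \pm\PD[V]$, the definition \eqref{eqn:GW} and
Lemma~\ref{lemma:exact} give
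$$
\GW^{(M,\omega)}_{0,m,A}(\PD[V] \cup \alpha_1,\alpha_2,\ldots,\alpha_m;\beta)
= \pm \frac{1}{\ell!}\, [F] \cdot \PD([\eta] \cup b) = 0.
$$
The same argument with $W = M^m$, and without $\beta$ and $\ell!$, proves the
semipositive version in Remark~\ref{remark:scope}(3). \qed

\end{document}
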